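\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\wt}{\operatorname{wt}}

\title{The Exact Range of the Lukic Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lukic's conjecture describes the finiteness of a polynomially weighted entropy
on the unit circle by linear conditions on the Verblunsky coefficients. Yan
recently disproved one of its two implications for a particular weight. We
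decide both implications for every choice of critical points and orders. They
hold for the same weights, which we list explicitly. If some order exceeds
three, the critical points must form a regular polygon. For a weight outside the
list, no linear conditions can characterize finite entropy. We also find, for
every weight, all exponents $p$ for which the conjecture holds under the
additional assumption $\alpha\in\ell^p$.
\end{abstract}

\section{Introduction}

Let $d\mu=w(\theta)\frac{d\theta}{2\pi}+d\mu_s$ be an infinitely supported
probability measure on the unit circle $\T$. Write $\alpha=(\alpha_n)_{n\ge0}$
for its Verblunsky coefficients and $(S\alpha)_n=\alpha_{n+1}$. Fix a set
$Z\subset\T$ of $K\ge1$ critical points with integer orders $m_a\ge1$, put
$m_\varphi=0$ for $\varphi\notin Z$, and define
\[
 H(z)=\prod_{a\in Z}\bigl(1-\operatorname{Re}(\bar az)\bigr)^{m_a},
 \qquad Q(s)=\prod_{a\in Z}(s-\bar a)^{m_a}.
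\]
According to Lukic's conjecture, the entropy condition
\begin{equation}
 \int_0^{2\pi}H(e^{i\theta})\log w(\theta)\,\frac{d\theta}{2\pi}>-\infty
 \label{eq:entropy}
\end{equation}
holds exactly when there are sequences $\beta^{(a)}$ with
\begin{equation}
 \alpha=\sum_{a\in Z}\beta^{(a)},\qquad
 (S-\bar a)^{m_a}\beta^{(a)}\in\ell^2,\qquad
 \beta^{(a)}\in\ell^{2m_a+2}.
 \label{eq:lukic}
\end{equation}

\paragraph{Background and related work.}
Simon \cite[Section~2.8]{Simon} conjectured that \eqref{eq:entropy} is
equivalent to
\begin{equation}
 Q(S)\alpha\in\ell^2,\qquad \alpha\in\ell^{2M+2},\qquad M=\max_am_a,
 \label{eq:simon}
\end{equation}
and proved this for total order one. Simon and Zlato\v s \cite{SZ} settled
total order two, and Golinskii and Zlato\v s \cite{GZ} treated all weights under
the assumption $\alpha\in\ell^4$. Lukic \cite{Lukic} showed that
\eqref{eq:simon} is not sufficient in general and proposed \eqref{eq:lukic}.
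General sum rules were obtained by Denisov and Kupin \cite{DK} and by Breuer,
Simon, and Zeitouni \cite{BSZ}. The latter authors also proved sufficiency for
real $\alpha$ and antipodal points of orders $2$ and $1$. For $K=1$, sufficiency
is due to Yan \cite{Yan18}, and necessity is the main theorem of Piao's preprint
\cite{Piao}; see also \cite{Lukic2}.

Yan \cite{Yan26} then showed that \eqref{eq:lukic} does not imply
\eqref{eq:entropy} for $Z=\{1,i\}$ with orders $(3,3)$, and identified mixed
resonances as the cause. This contradicts the general statement announced in
\cite{PiaoFull}. Yan's example leaves open which other weights fail, and whether
the converse implication can fail. We answer both questions.

\begin{theorem}[Main result]\label{thm:main}
For each weight $H$, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item Conditions \eqref{eq:entropy} and \eqref{eq:lukic} are equivalent.
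\item Condition \eqref{eq:lukic} implies \eqref{eq:entropy}.
\item Condition \eqref{eq:entropy} implies \eqref{eq:lukic}.
\item Condition \eqref{eq:entropy} implies $Q(S)\alpha\in\ell^2$.
\item If \eqref{eq:entropy} holds for $\alpha$, then it holds for $\alpha/2$.
\item At least one of the following is true.
 \begin{enumerate}[label=\textup{(\Alph*)},itemsep=1pt]
 \item All orders are at most $3$. Moreover, $ac/b\in Z$ whenever $c\ne-a$ and
 the points $a,b,c\in Z$, not necessarily distinct, have orders at least $2$
 and not all equal to $2$.
 \item $Z$ is a rotation of the set of $K$th roots of unity. The orders at two
 points differ by at most $1$, or by at most $2$ if the points are antipodal.
 \item $Z=\{a,-a\}$, and the orders are $\{1,4\}$, $\{1,5\}$, or $\{2,5\}$.
 \end{enumerate}
\end{enumerate}
\end{theorem}

We deduce this from a sharp form of the Golinskii--Zlato\v s theorem. For
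$2<p\le\infty$ and $a,b\in Z$, put
\begin{equation}
 u_a=\max\Bigl\{\frac1{m_a+1},\frac2p\Bigr\},\qquad
 \delta_a=\frac{1-u_a}{m_a},\qquad
 \chi_{ab}=\begin{cases}1,&b=-a,\\0,&b\ne-a.\end{cases}
 \label{eq:weights}
\end{equation}

\begin{theorem}[All exponents]\label{thm:p}
Let $2<p\le\infty$, and restrict statements \textup{(i)--(v)} to Verblunsky
sequences in $\ell^p$. Each of them holds if and only if, for all $a,b,c\in Z$,
\begin{align}
 u_a+2u_b+(m_a-1+\chi_{ab})\delta_b&\ge1&&(b\ne a),
 \tag{R1}\label{R1}\\
 u_a+u_b+u_c+m_{ac/b}\min(\delta_a,\delta_b,\delta_c)
 +\chi_{ac}\min(\delta_a,\delta_c)&\ge1&&(b\ne a,c).
 \tag{R2}\label{R2}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:simon}
Conditions \eqref{eq:entropy} and \eqref{eq:simon} are equivalent if and only
if all orders are equal and either $M\le2$ or $Z$ is a rotated set of $K$th
roots of unity.
\end{corollary}

\begin{remark}
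By \textup{(v)}, when Lukic's conjecture fails, the sequences of finite entropy
are not the Verblunsky sequences in any vector space. By \textup{(iv)}, even the
difference condition shared by \eqref{eq:lukic} and \eqref{eq:simon} is then not
necessary. We know of no earlier published counterexample to necessity.
\end{remark}

\begin{remark}
Both inequalities hold for $p\le6$, so the conjecture is true in $\ell^6$ for
every weight. For Yan's weight, both implications fail in $\ell^p$ for every
$p>6$; the example of \cite{Yan26} covers sufficiency for $p>20/3$. By
\textup{(A)}, the conjecture becomes true without restriction when critical
points of order one are added at $-1$ and $-i$.
\end{remark}

The inequalities compare two costs. A mode near $a$ with amplitude $t^{u_a}$
and detuning $t^{\delta_a}$ contributes $t^2$ per site to the sums in
\eqref{eq:lukic}. Three such modes create a fourth near $ac/b$, which
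contributes $t^{2\gamma}$ per site to the entropy. Here $\gamma$ is the left side
of \eqref{R1} or \eqref{R2}. The main work is to show that no longer interaction
gives a further obstruction, and to build sequences of finite entropy in which
the cubic interaction appears in $Q(S)\alpha$ instead.

\paragraph{Statement of AI use.}
This paper was produced by an AI model. No proof relies on machine computation.

\section{The Schur algorithm and a positive sum rule}

\subsection{The measure side}

By Geronimus' theorem \cite[Sections~1.3 and~3.1]{Simon}, the Schur function
$f=f_0$ of $\mu$ and its iterates satisfy $w=(1-|f|^2)/|1-zf|^2$ almost
everywhere and
\begin{equation}
 f_n=\frac{\alpha_n+zf_{n+1}}{1+\bar\alpha_nzf_{n+1}},
 \quad\text{that is,}\quad
 f_n-zf_{n+1}=\alpha_n-z\bar\alpha_nf_nf_{n+1}.
 \label{eq:riccati}
\end{equation}
Thus the Taylor coefficient $[z^i]f_n$ is a polynomial in
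$\alpha_n,\dots,\alpha_{n+i}$ and their conjugates. It has only terms of odd
degree, and its linear part is $\alpha_{n+i}$. Put
\[
 d=\sum_am_a,\qquad P(z)=z^dQ(1/z),\qquad \lambda(g)=[z^d](Pg).
\]
Then $\lambda(1/(1-sz))=Q(s)$, and the linear part of $\lambda(f_n)$ is
$(Q(S)\alpha)_n$. We have $|P|^2=2^dH$ on $\T$ and $\log|1-zf|\in L^1$. Hence
\eqref{eq:entropy} is equivalent to the finiteness of
\[
 I(f)=\int_0^{2\pi}|P|^2\log\frac1{1-|f|^2}\,\frac{d\theta}{2\pi}.
\]

\subsection{The coefficient side}

Set $E^{k,N}_n=[z^N](Pf_n^k)$, with the value $0$ if $N<0$. The identity behind
the next proposition is a polarized form of the formula of Bessonov and Denisov
\cite[Theorem~1]{BD}. The passage to infinite sequences follows the
step-by-step and semicontinuity method of \cite{KS,GZ}.

\begin{proposition}\label{prop:criterion}
If \eqref{eq:entropy} holds, then $E^{k,N}\in\ell^2$ for all $k\ge1$ and
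$N>d-k$. Conversely, if $E^{k,N}\in\ell^2$ for $1\le k\le d+1$ and
$d-k<N\le d$, then \eqref{eq:entropy} holds.
\end{proposition}

\begin{proof}
For $n<0$ put $\alpha_n=0$ and $f_n=z^{-n}f$. Let
$G_n=\log(1+\bar\alpha_nzf_{n+1})-\frac12\log(1-|\alpha_n|^2)$ and
$W_n=f_n(z)\overline{f_n(\zeta)}$. By \eqref{eq:riccati},
\begin{equation}
 \log(1-z\bar\zeta W_{n+1})-\log(1-W_n)=G_n(z)+\overline{G_n(\zeta)}.
 \label{eq:step}
\end{equation}
Suppose first that $\alpha$ has finite support, and let $G=\sum_nG_n$. Taking
$z=\zeta\in\T$ and summing over $n\ge0$ gives
$2\operatorname{Re}G=-\log(1-|f|^2)$ on $\T$. For $|z|,|\zeta|<1$, sum
\eqref{eq:step} over $n\in\mathbb Z$ and divide by $1-z\bar\zeta$. The Herglotz
formula for $G$ gives
\[
 \sum_{n\in\mathbb Z}\sum_{k\ge1}\frac1k\sum_{j<k}(z\bar\zeta)^jW_n^k
 =\frac{G(z)+\overline{G(\zeta)}}{1-z\bar\zeta}
 =\int_0^{2\pi}\frac{-\log(1-|f(e^{i\theta})|^2)}
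 {(1-ze^{-i\theta})(1-\bar\zeta e^{i\theta})}\,\frac{d\theta}{2\pi}.
\]
Fix $N\ge d$. Multiplying by $P(z)\overline{P(\zeta)}$ and taking the
coefficient of $z^N\bar\zeta^N$, we obtain
\begin{equation}
 I(f)=\sum_{n\ge-N}e_n,\qquad
 e_n=\sum_{k\ge1}\frac1k\sum_{j=0}^{k-1}\bigl|E_n^{k,N-j}\bigr|^2.
 \label{eq:sumrule}
\end{equation}

Now let $\alpha$ be arbitrary. Each $e_n$ depends only on
$\alpha_n,\dots,\alpha_{n+N}$, so it is finite. By \eqref{eq:step},
$I(f_0)=I(f_L)+J_L$, where $J_L$ is the integral of
$2|P|^2\operatorname{Re}\sum_{n<L}G_n$. This number depends on finitely many
coefficients of $\alpha$. Applying \eqref{eq:sumrule} to a long truncation of
$\alpha$ and to its $L$th shift gives
\[
 J_L=\sum_{-N\le n<L}e_n(\alpha)-\sum_{-N\le n<0}e_n(S^L\alpha).
\]
Only $k\le N$ contributes to the last sum, so it is bounded uniformly in $L$.
Since $I(f_L)\ge0$, finiteness of $I(f)$ implies $\sum_ne_n<\infty$. As $N\ge d$
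is arbitrary, the first assertion follows.

For the converse take $N=d$. Since $E_n^{d+1,0}=\alpha_n^{d+1}$, we have
$\alpha\in\ell^{2d+2}$. When $\varepsilon_n=\max_{0\le i\le d}|\alpha_{n+i}|$ is
small, the terms of $e_n$ with $k>d$ sum to $O(\varepsilon_n^{2d+2})$. Hence the
sums \eqref{eq:sumrule} for the truncations of $\alpha$ are uniformly bounded.
The Schur functions of these truncations converge weakly to $f$ in $L^2(\T)$.
The functional $I$ is convex and, by Fatou's lemma, lower semicontinuous. It is
therefore weakly lower semicontinuous, and $I(f)<\infty$.
\end{proof}

\section{The poles of the formal Schur function}

We use throughout that $0<\delta_a\le u_a$ and $u_a+m_a\delta_a=1$. As the order
increases, $u_a$ is nonincreasing and $\delta_a$ is strictly decreasing. In
particular, \eqref{R1} is automatic when $m_b\le m_a$.

\subsection{The formal recursion}

Introduce independent variables $X_{a,j}$ and $\bar X_{a,j}$ for $a\in Z$ and
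$j\ge0$. Both have \emph{location} $a$, \emph{length} $j+1$, and \emph{weight}
$u_a+j\delta_a$. Their \emph{frequencies} are $a$ and $\bar a$, respectively. In
a monomial $\nu$, frequencies multiply, while lengths and weights add. Write
$|\nu|$ for the length, $\wt\nu$ for the weight, and $|\nu|_a$ for the total
length of the factors located at $a$.

Let $S$ be the algebra endomorphism given by
\[
 SX_{a,j}=\bar a(X_{a,j}+X_{a,j+1}),\qquad
 S\bar X_{a,j}=a(\bar X_{a,j}+\bar X_{a,j+1}).
\]
On monomials of frequency $x$ write $S=\bar x(1+D)$. The operator $D$ raises the
second index of one or more factors by one, and
$D(gh)=(Dg)h+gDh+(Dg)(Dh)$. If $g,h$ have frequencies $y,y'$, then
\begin{equation}
 gSh+hSg=(\bar y+\bar y')gh+\bar y'gDh+\bar y\,hDg.
 \label{eq:sym}
\end{equation}
The first term vanishes when $y'=-y$. This is the source of $\chi$ in
\eqref{R1} and \eqref{R2}.

Put $A=\sum_aX_{a,0}$, and let $\cF$ be the power series in $z$ that solves
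$(1-zS)\cF=A-z\bar A\cF S\cF$. Its part of frequency $x$ satisfies
\begin{equation}
 \cF^{(x)}=\sum_{j\ge0}\frac{(z/x)^j}{(1-z/x)^{j+1}}D^j\cG^{(x)},\qquad
 \cG^{(x)}=X_{x,0}-z\sum_{yy'/b=x}\bar X_{b,0}\cF^{(y)}S\cF^{(y')}.
 \label{eq:formal}
\end{equation}
Here $b$ runs over $Z$, and $X_{x,0}=0$ if $x\notin Z$. All inductions below
are on the number of factors of a monomial. By \eqref{eq:formal}, every monomial
of $\cF$ has one more unbarred than barred factor. Its coefficient is a rational
function with poles on $\T$ that is $O(1/z)$ at infinity.

\subsection{Counting poles}

Fix $a\in Z$ and expand all coefficients in powers of $v=1-z/a$. A \emph{term}
is a product $\nu v^{-r}$, $r\in\mathbb Z$, that occurs with nonzero
coefficient. Its \emph{defect} is $|\nu|-r$.

\begin{lemma}\label{lem:poles}
Every term of $\cF^k$ has nonnegative defect. If $\nu v^{-r}$ is a term with
$r>|\nu|_a$, then the following hold.
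\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item The monomial $\nu$ has at least three factors. The defect is at least $1$,
and at least $2$ if some factor is located at $-a$.
\item If no factor is located at $a$, then at least two are located outside
$\{a,-a\}$. Moreover, either $k=1$ and there are exactly three factors, or there
are at least four factors and the defect is at least $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Defects add under multiplication, and $D$ raises them. The passage from
$\cG^{(x)}$ to $\cF^{(x)}$ preserves the locations of factors. It lowers the
defect by at most one if $x=a$, and does not lower it otherwise. By induction,
$\cG^{(x)}$ has defects at least $1$, $\cF^{(a)}$ has defects at least $0$, and
$\cF^{(x)}$ has defects at least $1$ for $x\ne a$. A term of defect $0$ arises
from $X_{a,0}$ or from $y=y'=b=a$ in \eqref{eq:formal}. So all its factors are
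located at $a$, and $r=|\nu|_a$.

A term of defect $1$ in $\cF^{(x)}$, $x\ne a$, arises either from $X_{x,0}$ or
from $\bar X_{a^2/x,0}$ times two terms of defect $0$. In both cases
$r\le|\nu|_a$, and its locations lie in $\{a,x,a^2/x\}$.

We claim that a term of defect $1$ in $\cF^{(a)}$ has no factor at $-a$. It
arises from a term of $\cG^{(a)}$ of defect at most $2$. Apart from $X_{a,0}$,
such a term requires one of $y,y'$ to equal $a$, so that the other equals $b$.
If $b=a$, use induction. If $b=-a$, then \eqref{eq:sym} shows that the defect
is at least $3$. If $b\ne\pm a$, the term is $\bar X_{b,0}$ times a term of
defect $0$ times a term of defect $1$ of $\cF^{(b)}$. Its locations lie in
$\{a,b,a^2/b\}$, which does not contain $-a$. This proves the claim.

The inequality $r\le|\nu|_a$ holds for terms with one factor and is preserved
under products. A term of $\cF^k$ of defect at most $1$ is a product of terms
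of defect $0$ and at most one term of defect $1$. Part (a) follows.

For (b), set the variables located at $a$ equal to zero. Now every term has
defect at least $1$. Terms with at least three factors therefore have defect at
least $3$ in $\cG^{(x)}$ and at least $2$ in $\cF$. Consequently, terms with at
least five factors have defect at least $4$ in $\cG^{(x)}$ and at least $3$ in
$\cF$. A term of $\cF$ with a pole at $a$ has at least three factors. In $\cF^k$
with $k\ge2$, it is multiplied by a further term. This gives the stated
alternative.

Finally, a pole at $a$ can only be created by \eqref{eq:formal} with $x=a$. So
$\nu$ contains a group of factors of total frequency $a$, with one more unbarred
than barred factor. Suppose that all but one of them were located at $-a$, and
the remaining one at $b\ne a$. The frequency would then be $b$ or $a^2/b$, and
neither equals $a$.
\end{proof}

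\subsection{Weights of the remaining terms}

For the rest of this section assume \eqref{R1} and \eqref{R2}. We first note
that
\begin{equation}
 u_x\ge u_a/2\qquad(a,x\in Z,\ x\ne-a).
 \label{eq:half}
\end{equation}
This is clear if $u_a=2/p$ or $m_x\le m_a$. Otherwise $u_a=\delta_a>\delta_x$,
and \eqref{R1} gives $2u_x\ge m_a\delta_a-(m_a-1)\delta_x\ge u_a$.

\begin{lemma}\label{lem:weights}
If the coefficient of $\nu$ in $\cF^k$ has a pole of order greater than
$m_\varphi$ at some $\varphi\in\T$, then $\wt\nu\ge1$.
\end{lemma}

\begin{proof}
\emph{Critical points.} Let $\varphi=a\in Z$, and let $\nu v^{-r}$ be a term with
$r\ge m_a+1$. Let $b$ be a location of largest order in $\nu$. If
$r\le|\nu|_a$ or $m_b\le m_a$, then $\wt\nu\ge u_a+(r-1)\delta_a\ge1$. Otherwise
Lemma~\ref{lem:poles} applies, and there are three cases.

If $\nu$ has a factor at $a$, then $\wt\nu\ge u_a+2u_b+(|\nu|-3)\delta_b$ and
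$|\nu|\ge m_a+2+\chi_{ab}$. Now \eqref{R1} applies.

If $\nu$ has no factor at $a$ and has at least four factors, then
$|\nu|\ge m_a+4$. Applying \eqref{eq:half} to two factors outside $\{a,-a\}$
gives $\wt\nu\ge u_a+2u_b+m_a\delta_b$. Again \eqref{R1} applies.

In the remaining case $k=1$, and $\nu$ has unbarred factors at $x,x'\ne a$ and
a barred factor at $y=xx'/a$. Thus $y\ne x,x'$. The corresponding part of
$\cG^{(a)}$ is regular at $a$. By \eqref{eq:sym}, its monomials have weight at
least $u_x+u_y+u_{x'}+\chi_{xx'}\min(\delta_x,\delta_{x'})$. A pole of order $r$
requires at least $r-1\ge m_a$ applications of $D$ in \eqref{eq:formal}. So
\eqref{R2} gives $\wt\nu\ge1$.

\emph{Other points.} Put $\omega_x(j)=\min(1,u_x+j\delta_x)$ for $x\in Z$ and
$\omega_x(j)=1$ otherwise. Call a series $g$ of frequency $x$ \emph{admissible}
if, for every $j\ge0$, all monomials of $D^jg$ have weight at least
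$\omega_x(j)$. We show by induction that each $\cF^{(x)}$ is admissible.

The variables $X_{x,0}$ are admissible, and $D$ preserves admissibility. It
therefore suffices to consider $T=\bar X_{b,0}(gSh+hSg)$, where $g,h$ are
admissible of frequencies $a,c$. We may assume $a,c\in Z$, since otherwise all
weights are at least $1$. Put
\[
 x=ac/b,\qquad U=u_a+u_b+u_c+\chi_{ac}\min(\delta_a,\delta_c),\qquad
 \delta=\min(\delta_a,\delta_b,\delta_c).
\]
By \eqref{eq:sym} and the product rule, the weights in $D^jT$ are at least
$\min(1,U+j\delta)$. We also have $U+m_x\delta\ge1$. This is \eqref{R2} if
$b\ne a,c$. If $b\in\{a,c\}$, it is immediate when $\delta=\delta_x$ and follows
from \eqref{R1} otherwise. For $x\notin Z$ we are done. If $x\in Z$ and
$\delta\le\delta_x$, then $U+j\delta\ge1-(m_x-j)\delta_x=u_x+j\delta_x$ for
$j\le m_x$, which suffices. If $\delta>\delta_x$, then $m_a<m_x$, so $U\ge u_x$.
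Thus $T$ is admissible in all cases.

It follows that monomials of $\cF$ of weight less than $1$ have frequency in
$Z$. In \eqref{eq:formal} they are built only from other such monomials. Their
coefficients therefore have no poles outside $Z$, and the same holds in $\cF^k$.
\end{proof}

\begin{proposition}\label{prop:formal}
Let $\mathcal E^{k,N}=[z^N](P\cF^k)$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item For $N>d-k$, every monomial of $\mathcal E^{k,N}$ has weight at least $1$.
\item If $u_a=1/(m_a+1)$, then $X_{a,0}^{m_a+1}$ is a finite linear combination
of the polynomials $\mathcal E^{m_a+1,N}$, $N\ge d$, and of monomials with at
least two factors and weight greater than $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be the coefficient in $\cF^k$ of a monomial of weight less than $1$. By
Lemma~\ref{lem:weights}, $PR$ is a polynomial. Since $R=O(z^{-k})$ at infinity,
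its degree is at most $d-k$. This proves (a).

For (b), write $m=m_a$ and compute modulo monomials of weight greater than $1$.
Only finitely many monomials remain. Split $\cF=\cF_-+\cF_+$ into its principal
and regular parts at $a$. The coefficient of $v^{-1}$ is $X_{a,0}$ plus monomials
of weight greater than $u_a$. This is clear for monomials with a factor at $a$,
and follows from Lemma~\ref{lem:poles} and \eqref{eq:half} for the others. Hence
$[v^{-m-1}]\cF_-^{m+1}=X_{a,0}^{m+1}$.

Expand $\cF_-^{m+1}=(\cF-\cF_+)^{m+1}$. By Lemma~\ref{lem:weights}, the products
containing $\cF_+$ contribute only weights greater than $1$ to this coefficient.
Therefore $[v^{-m-1}]\cF^{m+1}=X_{a,0}^{m+1}$.

Consider the finite-dimensional space spanned by the rational coefficients of
$\cF^{m+1}$. If an element $R$ satisfies $[z^N](PR)=0$ for all $N\ge d$, then
$PR$ is a polynomial, so $[v^{-m-1}]R=0$. On this space, the functional
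$[v^{-m-1}]$ is thus a finite combination of the functionals
$R\mapsto[z^N](PR)$, $N\ge d$. Since all monomials of $\cF^{m+1}$ have at least
two factors, (b) follows.
\end{proof}

\section{Passage to Verblunsky sequences}

\subsection{Localization and interpolation}

Choose polynomials $U_a$ with $\sum_aU_a=1$ such that $(s-\bar b)^{m_b}$ divides
$U_a(s)$ for all $b\ne a$. Put
\[
 \beta_a=U_a(S)\alpha,\qquad \beta_{a,j}=(aS-1)^j\beta_a,\qquad
 q_{a,j}=\frac2{u_a+j\delta_a}.
\]
Any decomposition \eqref{eq:lukic} satisfies
\[
 \beta^{(a)}-\beta_a=(1-U_a(S))\beta^{(a)}-\sum_{b\ne a}U_a(S)\beta^{(b)}\in\ell^2;
\]
compare \cite[Theorem~2.1]{BSZ}. Hence, for $\alpha\in\ell^p$, condition
\eqref{eq:lukic} is equivalent to the boundedness of
\[
 \Lambda(L)=1+\sum_{a\in Z}\sum_{n\le L}
 \bigl(|\beta_a(n)|^{2/u_a}+|\beta_{a,m_a}(n)|^2\bigr).
\]
The substitution $X_{a,j}\mapsto\beta_{a,j}$,
$\bar X_{a,j}\mapsto\overline{\beta_{a,j}}$ commutes with $S$. It sends $\cF$ to
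$(f_n)_n$ and $\mathcal E^{k,N}$ to $E^{k,N}$.

We need the discrete Gagliardo--Nirenberg inequality of \cite{SZ,BSZ,Yan18} for
partial sums. Fix $a$, and let
$N_j=1+(\sum_{n\le L}|\beta_{a,j}(n)|^{q_{a,j}})^{1/q_{a,j}}$. Then, uniformly
in $L$,
\begin{equation}
 N_j\lesssim N_0^{1-j/m_a}N_{m_a}^{j/m_a}\qquad(0\le j\le m_a).
 \label{eq:GN}
\end{equation}
Indeed, let $0<j<m_a$, $q=q_{a,j}$, $y_n=a^n\beta_{a,j-1}(n)$, $\Delta=S-1$, and
$\psi=\overline{\Delta y}\,|\Delta y|^{q-2}$. Since $y$ is bounded, summation by
parts gives
\[
 \sum_{n\le L}|\Delta y_n|^q=O(1)-\sum_{n\le L}y_{n+1}\Delta\psi_n,\qquad
 |\Delta\psi_n|\lesssim(|\Delta y_n|+|\Delta y_{n+1}|)^{q-2}|\Delta^2y_n|.
\]
H\"older's inequality yields $N_j^q\lesssim N_{j-1}N_j^{q-2}N_{j+1}$. So
$N_j^2\lesssim N_{j-1}N_{j+1}$, which implies \eqref{eq:GN}.

In particular, $\sum_{n\le L}|\beta_{a,j}(n)|^{q_{a,j}}=O(\Lambda(L))$ for
$j\le m_a$. If $\nu$ is a product of sequences $y_i$ of weights $s_i$, then the
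weighted inequality of arithmetic and geometric means gives
\begin{equation}
 |\nu|^{2/\wt\nu}\le\sum_i|y_i|^{2/s_i}
 \label{eq:AMGM}
\end{equation}
pointwise. In this formula $|\nu|$ is the modulus of the sequence.

\subsection{Proof of both implications}

\begin{proposition}\label{prop:positive}
If \eqref{R1} and \eqref{R2} hold, then \eqref{eq:entropy} and
\eqref{eq:lukic} are equivalent for $\alpha\in\ell^p$.
\end{proposition}

\begin{proof}
Suppose that $\Lambda$ is bounded. A monomial with a factor of index $j\ge m_a$
lies in $\ell^2$. By \eqref{eq:AMGM}, so does every other monomial of weight at
least $1$. Propositions~\ref{prop:formal}(a) and~\ref{prop:criterion} now give
\eqref{eq:entropy}.

Conversely, assume \eqref{eq:entropy}, and suppose that $\Lambda(L)\to\infty$.
Call a bounded sequence $y$ \emph{negligible} if
$\sum_{n\le L}|y_n|^2=o(\Lambda(L))$. Negligible sequences form a
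shift-invariant vector space that contains $\ell^2$. Since
$E^{d+1,0}\in\ell^2$, all the sequences $\beta_{a,j}$ tend to zero.

A monomial with at least two factors is negligible if one of them has index
$j\ge m_a$. Indeed, that factor has square sum $O(\Lambda)$, and the others tend
to zero. By \eqref{eq:AMGM}, all remaining monomials with at least two factors
and weight greater than $1$ are negligible as well. Propositions
\ref{prop:formal}(b) and~\ref{prop:criterion} therefore give
\begin{equation}
 \sum_{n\le L}|\beta_a(n)|^{2/u_a}=o(\Lambda(L))
 \label{eq:small}
\end{equation}
when $u_a=1/(m_a+1)$. For the other points $2/u_a=p$, and \eqref{eq:small}
follows from $\alpha\in\ell^p$.

By \eqref{eq:GN} and \eqref{eq:small},
$\sum_{n\le L}|\beta_{a,j}(n)|^{q_{a,j}}=o(\Lambda(L))$ for $j<m_a$. So
monomials with at least two factors and weight exactly $1$ are also negligible.
By Proposition~\ref{prop:formal}(a), the nonlinear part $E^{1,d}-Q(S)\alpha$ of
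$E^{1,d}$ is negligible. Since $E^{1,d}\in\ell^2$, the sequence $Q(S)\alpha$ is
negligible. Each $\beta_{a,m_a}$ is a polynomial in $S$ applied to $Q(S)\alpha$,
so it is negligible too. Together with \eqref{eq:small}, this gives
$\Lambda=o(\Lambda)$, a contradiction.
\end{proof}

\section{Construction of the counterexamples}

Suppose that one of the inequalities fails, and let $\gamma<1$ be its left side.
Put $(a_1,a_2,a_3)=(a,b,b)$ for \eqref{R1}, in which case $m_b>m_a$. Put
$(a_1,a_2,a_3)=(a,b,c)$ for \eqref{R2}. Write $m_i,u_i,\delta_i$ for the data at
$a_i$. All implied constants in this section are independent of the small
parameter $t>0$.

\subsection{The exact cubic coefficient}

Let $r_i=t^{u_i}$ and $(\xi_1,\xi_2,\xi_3)=(1,2,4)$. Define the open arcs
\[
 I_i=\{a_ie^{i\theta}:|\theta-\xi_it^{\delta_i}|<r_i/10\},
\]
where the $i$ in the exponent is the imaginary unit. Their closures are
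disjoint. For $y\in I_1\times I_2\times I_3$, consider
\begin{equation}
 \alpha_n=c_1y_1^{-n}+c_2y_2^{-n}+c_3y_3^{-n}.
 \label{eq:modes}
\end{equation}
Then $\lambda(f_0)$ is a polynomial in $c$ and $\bar c$. Denote its coefficient
of $c_1\bar c_2c_3$ by $\sigma(y)$.

\begin{lemma}\label{lem:cubic}
We have $r_1r_2r_3|\sigma(y)|\asymp t^\gamma$, uniformly in $y$.
\end{lemma}

\begin{proof}
Put $y_4=y_1y_3/y_2$ and $s_j=1/y_j$. By \eqref{eq:riccati}, the coefficient of
$c_1\bar c_2c_3$ in $f_0$ is
\[
 -\frac{(s_1+s_3)z}{(1-s_1z)(1-s_3z)(1-s_4z)}.
\]
This is $-(s_1+s_3)$ times the second divided difference of
$s\mapsto s/(1-sz)$. Hence
\begin{equation}
 \sigma(y)=-(s_1+s_3)\sum_{j\in\{1,3,4\}}
 \frac{s_jQ(s_j)}{\prod_{l\in\{1,3,4\}\setminus\{j\}}(s_j-s_l)}.
 \label{eq:sigma}
\end{equation}
Let $\varphi=a_1a_3/a_2$ and $\delta=\min_j\delta_j$. Every nonempty subsum of
$1,-2,4$ has modulus at least $1$, and $r_j\le t^{\delta_j}$. So
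\[
 |y_j-a_j|\asymp t^{\delta_j}\quad(j\le3),\qquad
 |y_4-\varphi|\asymp t^\delta,\qquad
 |s_1+s_3|\asymp t^{\chi_{a_1a_3}\min(\delta_1,\delta_3)}.
\]

For \eqref{R1}, we have $\varphi=a$ and
$|y_4-y_1|\asymp t^{\delta_b}$, with $\delta_b<\delta_a$. The summands
$j=4,1,3$ have sizes $t^{(m_a-1)\delta_b}$, $t^{m_a\delta_a-\delta_b}$, and
$t^{m_b\delta_b}$. The first one dominates.

For \eqref{R2}, we have $\varphi\ne a_1,a_3$, and the summand $j=4$ has size
$t^{m_\varphi\delta}$. For $j=1,3$, the summand is $O(t^{1-u_j})$ if
$a_1\ne a_3$, and $O(t^{1-u_j-\delta_j})$ if $a_1=a_3$. In either case it is
$O(t^{1-u_1-u_3})$. Since $\gamma<1$, we have $m_\varphi\delta<1-u_1-u_3$, so
the summand $j=4$ again dominates.
\end{proof}

\begin{remark}
At $(y_1,y_2,y_3)=(1,i,1)$ and for Yan's weight, \eqref{eq:sigma} gives
$2^{-d}|\sigma/2|^2=H(-i)/4=2$. Division by the mean $41/8$ of $H$ recovers the
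sextic coefficient $16/41$ of \cite{Yan26}.
\end{remark}

\subsection{Failure of sufficiency}

Both constructions use the following two observations.

\emph{Averaging.} Let $\Phi$ be a polynomial in $c,\bar c$ of bounded degree,
and let $\Phi_*$ be its coefficient of $c_1\bar c_2c_3$. By rescaling and the
equivalence of norms in finite dimension, for fixed $\varepsilon>0$,
\begin{equation}
 \operatorname*{mean}_{|c_j|\le\varepsilon r_j}|\Phi|^2
 \gtrsim(r_1r_2r_3|\Phi_*|)^2.
 \label{eq:average}
\end{equation}

\emph{Gluing.} Let $u_*=\min_ju_j\ge2/p$ and $L_t=\lceil t^{-2\gamma}\rceil$.
Suppose that for each small $t$ we have a sequence with entries $O(t^{u_*})$.
Concatenate the first $L_t$ entries of these sequences for $t=2^{-l}$,
$l\ge l_0$. For large $l_0$ the result is a Verblunsky sequence. It lies in
$\ell^p$ because $\sum_tL_tt^2<\infty$.

Consider a fixed polynomial in finitely many consecutive entries and their
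conjugates, without constant term. Gluing changes its values at boundedly many
sites per block, by $O(t^{u_*})$. If it is $O(t)$ along each original sequence,
it therefore lies in $\ell^2$ after gluing. If its square sum over the first
$L_t$ sites is $\gtrsim1$ for each $t$, it does not.

\begin{proposition}\label{prop:suff}
There is a Verblunsky sequence in $\ell^p$ that satisfies \eqref{eq:lukic} but
not \eqref{eq:entropy}.
\end{proposition}

\begin{proof}
Fix $y\in I_1\times I_2\times I_3$ and use \eqref{eq:modes} with $|c_j|\le r_j$.
The shift rotates each $c_j$. By Lemma~\ref{lem:cubic} and \eqref{eq:average},
the mean of $|\lambda(f_n)|^2$ over $c$ is $\gtrsim t^{2\gamma}$ for every $n$.
Hence some $c$ gives $\sum_{n<L_t}|\lambda(f_n)|^2\gtrsim1$.

For $x\in Z$, let $\beta^{(x)}_n=\sum_{a_j=x}c_jy_j^{-n}$. Then
$|\beta^{(x)}|^{m_x+1}=O(t)$ and
$(S-\bar x)^{m_x}\beta^{(x)}=O(t^{u_x+m_x\delta_x})=O(t)$. Glue the sequences
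and their components. The result satisfies \eqref{eq:lukic}, while
$E^{1,d}\notin\ell^2$. By Proposition~\ref{prop:criterion}, \eqref{eq:entropy}
fails.
\end{proof}

\subsection{Three-gap sequences}

To disprove necessity we need sequences of small entropy. We use finite-gap
sequences, which are stationary solutions of the Ablowitz--Ladik hierarchy and
have quadratic irrational Schur functions; see \cite{GHMT,CEV}. The facts we
need are proved here.

For a polynomial of degree at most three, put
$B^*(z)=z^3\overline{B(1/\bar z)}$. A \emph{state} is a pair of polynomials
$(B,C)$ with $B=B^*$, $|B(0)|=1$, and $\deg C\le2$. Write $B_j,C_j$ for their
coefficients. States carry the volume $d\arg B_0\,d^2B_1\prod_{j=0}^2d^2C_j$.
When $\eta=C_0/B_0$ lies in the unit disk, put $\rho^2=1-|\eta|^2$ and define a
new state $\tau(B,C)=(B',C')$ by
\begin{equation}
 \rho^2B'=(1+|\eta|^2)B-2\bar\eta C-2\eta C^*,\qquad
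 z\rho^2C'=C-\eta B+\eta^2C^*.
 \label{eq:tau}
\end{equation}
The equation $C-Bf+C^*f^2=0$ has a unique power series solution $f$, and
$f(0)=\eta$. Direct substitution of $f=(\eta+zf')/(1+\bar\eta zf')$ turns it
into $C'-B'f'+C'^*f'^2=0$ and shows that $B^2-4CC^*$ is unchanged. Consequently,
if $\alpha_n$ is the value of $\eta$ at $\tau^n(B,C)$, then $f_n$ is the solution
attached to $\tau^n(B,C)$.

Comparing coefficients in \eqref{eq:tau} gives $B'_0=B_0$,
$C'_2=-\bar B_0^2C_0$, and
\[
 \begin{pmatrix}C'_0\\B'_1\\\overline{C'_1}\end{pmatrix}
 =\frac1{\rho^2}
 \begin{pmatrix}1&-\eta&\eta^2\\-2\bar\eta&1+|\eta|^2&-2\eta\\
 \bar\eta^2&-\bar\eta&1\end{pmatrix}
 \begin{pmatrix}C_1\\B_1\\\overline{C_2}\end{pmatrix}.
\]
The last linear map has determinant $1$. So $\tau$ is injective and preserves
volume.

Let $\Omega$ be the set of states such that $B$ has a zero $y_j$ in each arc
$I_j$, and $|B|>2|C|$ on $\T\setminus(I_1\cup I_2\cup I_3)$. For such a state
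write
\[
 g=\frac CB=\sum_{j=1}^3\frac{c_j}{1-z/y_j},\qquad
 g^\#=\frac{C^*}B=\sum_{j=1}^3\frac{\bar c_jz}{z-y_j}.
\]
The coordinates $(y,c)$ determine the state up to a common sign.

\begin{lemma}\label{lem:omega}
For small $t$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item On $\Omega$ we have $|c_j|\lesssim r_j$. For a fixed $\varepsilon>0$, the
set $\Omega$ contains all states with $y_j$ in the middle half of $I_j$ and
$|c_j|\le\varepsilon r_j$.
\item We have $\tau\Omega\subset\Omega$. In the coordinates $(\arg y,c)$, the
volume density on $\Omega$ varies by at most a bounded factor.
\item Along every orbit in $\Omega$, we have $\alpha_n=O(t^{u_*})$ and
$E_n^{k,N}=O(t)$ for $1\le k\le d+1$ and $d-k<N\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h_{jl}$ be the distance between $I_j$ and $I_l$. Then
$r_j\lesssim h_{jl}$, so all distances between points of these two arcs are
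comparable to $h_{jl}$. At an endpoint $z_j$ of $I_j$,
$|C(z_j)|\le|B(z_j)|/2\lesssim r_j\prod_{l\ne j}h_{jl}$. Lagrange interpolation
at $z_1,z_2,z_3$ gives
\[
 |C(y_k)|\lesssim\sum_jr_j\prod_{l\ne j}|y_k-z_l|
 \lesssim r_k\prod_{l\ne k}h_{kl}.
\]
Thus $|c_k|\lesssim r_k$. The second assertion holds because those states have
$|g|\lesssim\varepsilon$ outside the arcs.

(b) By (a), $\eta=\sum_jc_j$ is small, so $\tau$ is defined on $\Omega$. On
$\T$ we have $B^2-4CC^*=z^3(|B|^2-4|C|^2)$. Hence the inequality $|B|>2|C|$ is
preserved. Wherever it holds, \eqref{eq:tau} shows that the real numbers
$e^{-3i\theta/2}B(e^{i\theta})$ and $e^{-3i\theta/2}B'(e^{i\theta})$ have the
same sign. The first changes sign across each arc, since its three zeros are
simple. So $B'$ also has a zero in each arc.

The density is a constant times $\prod_{j<l}|y_j-y_l|^3$. One Vandermonde
factor comes from the map $y\mapsto(B_0,B_1)$, and two come from the complex
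linear map $c\mapsto C$. This product is comparable to $\prod_{j<l}h_{jl}^3$.

(c) Let $V$ be the union of the disks $|z-y_j|<Rr_j$, where $R$ is a large
constant. Outside $V$ we have $|g|,|g^\#|\le1/4$. There the function
\begin{equation}
 f=\frac{2g}{1+\sqrt{1-4gg^\#}}=g+g^\#g^2+\cdots
 \label{eq:catalan}
\end{equation}
is analytic, bounded by $1$, and $O(1/z)$ at infinity. For $N>d-k$, the function
$Pf^kz^{-N-1}$ is $O(z^{-2})$ at infinity. So $[z^N](Pf^k)$ is, up to sign, its
Cauchy integral over $\partial V$. On the $j$th circle,
$|P|\lesssim t^{m_j\delta_j}$. The integral is therefore
$O(\sum_jr_jt^{m_j\delta_j})=O(t)$.
\end{proof}

\subsection{Failure of necessity}

\begin{proposition}\label{prop:nec}
There is a Verblunsky sequence in $\ell^p$ that satisfies \eqref{eq:entropy} and
has $Q(S)\alpha\notin\ell^2$.
\end{proposition}

\begin{proof}
Let $\Phi(y,c)=(Q(S)\alpha)_0$ for the sequence generated by a state in
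$\Omega$. By \eqref{eq:catalan} and the Schur algorithm, $\alpha_0,\dots,\alpha_d$
are real analytic in $c$ near $0$, uniformly in $y$. Their linear parts are
given by \eqref{eq:modes}.

The quantity $\lambda(f)$ equals $\Phi$ plus terms of degree at least three in
$\alpha$. Compare the coefficients of $c_1\bar c_2c_3$ in this expansion and in
\eqref{eq:catalan}. With the notation of \eqref{eq:average},
\[
 \Phi_*(y)+\sigma(y)
 =\lambda\Bigl(\frac{2z}{(z-y_2)(1-z/y_1)(1-z/y_3)}\Bigr).
\]
The function inside $\lambda$ vanishes at infinity and is
$O(1/(r_1r_2r_3))$ on $\partial V$. The contour estimate in
Lemma~\ref{lem:omega}(c) shows that the right side is $O(t/(r_1r_2r_3))$. Since
$\gamma<1$, Lemma~\ref{lem:cubic} gives $r_1r_2r_3|\Phi_*(y)|\gtrsim t^\gamma$.

Replace $\Phi$ by a Taylor polynomial in $c,\bar c$ of a fixed degree so large
that the error on $\Omega$ is $O(t)$. Then \eqref{eq:average} and
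Lemma~\ref{lem:omega}(a),(b) give
\[
 \operatorname*{mean}_\Omega|\Phi|^2\gtrsim t^{2\gamma}.
\]
The set $\Omega$ has finite volume, and $\tau$ maps it injectively into itself
while preserving volume. So $|\Phi\circ\tau^n|^2$ has the same mean for every
$n$. Some initial state therefore gives
$\sum_{n<L_t}|(Q(S)\alpha)_n|^2\gtrsim1$.

Glue these sequences. Then $Q(S)\alpha\notin\ell^2$. By Lemma~\ref{lem:omega}(c)
and Proposition~\ref{prop:criterion}, \eqref{eq:entropy} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
If \eqref{R1} and \eqref{R2} hold, then (i) holds by
Proposition~\ref{prop:positive}. Clearly (i) implies (ii), (iii), and (v), and
(iii) implies (iv).

Statement (v) also implies (iv). Indeed, if (v) holds and $\alpha$ satisfies
\eqref{eq:entropy}, then $E^{1,d}(s\alpha)\in\ell^2$ for $s=1,1/2,1/4,\dots$.
This is a polynomial in the real variable $s$ whose coefficients are sequences.
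By interpolation in $s$, its linear coefficient $Q(S)\alpha$ lies in $\ell^2$.

If an inequality fails, then (ii) and (iv) fail by Propositions~\ref{prop:suff}
and~\ref{prop:nec}. Hence all five statements fail.
\end{proof}

\section{Solution of the resonance inequalities}

\subsection{Proof of the main theorem}

Take $p=\infty$, so that $u_a=\delta_a=1/(m_a+1)$. We must show that \eqref{R1}
and \eqref{R2} together are equivalent to (vi). Inequality \eqref{R1} becomes
\[
 m_b-m_a\le(1+\chi_{ab})(1+1/m_a).
\]
It says that any two orders differ by at most $1+\chi_{ab}$, with the following
\emph{exceptional pairs} also allowed: $\{1,3\}$ at non-antipodal points, and
$\{1,4\}$, $\{1,5\}$, $\{2,5\}$ at antipodal points. The left side of
\eqref{R2} is at least $(3+m_{ac/b}+\chi_{ac})/(M+1)$. So \eqref{R2} holds
whenever
\begin{equation}
 m_{ac/b}+\chi_{ac}\ge M-2.
 \label{eq:easy}
\end{equation}

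If $M\le3$, then \eqref{R1} always holds. By \eqref{eq:easy}, \eqref{R2} can
fail only if $ac/b\notin Z$ and $c\ne-a$. It then fails exactly when
$u_a+u_b+u_c<1$, that is, when the three orders are at least $2$ and not all
equal to $2$. This gives (A).

In case (B), \eqref{R1} holds. Also $ac/b\in Z$ always, so \eqref{eq:easy}
holds. In case (C), \eqref{R1} holds, and the only triples in \eqref{R2} have
$a=c=-b$. For them, \eqref{R2} is immediate if $m_a\le m_b$. Otherwise it is
\eqref{R1} for the pair $(b,a)$.

Conversely, assume both inequalities and $M\ge4$. Rotate so that $1\in Z$ has
order $M$. By \eqref{R1}, every $x\in Z\setminus\{-1\}$ has order at least
$M-1\ge3$. For such $x$ and any $y\in Z$ we have $x/y\in Z$. Otherwise the left
side of \eqref{R2} for the triple $(x,y,1)$ would be at most
$\frac14+\frac12+\frac15<1$. If $-1\in Z$ and $y\in Z\setminus\{\pm1\}$, then also
$-1/y=(1/y)/(-1)\in Z$. So $Z$ is a group, namely the group of $K$th roots of
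unity.

If $K\le2$, then \eqref{R1} gives (B) or (C). If $K\ge3$, we must exclude
exceptional pairs. Such a pair contains a point of order at most $2$, which can
only be $-1$. Choose $x\in Z\setminus\{\pm1\}$. If $m_{-1}=2$, the pair is
$\{2,5\}$. Then $m_x\ge4$, contrary to \eqref{R1} for $(-1,x)$. If $m_{-1}=1$,
the left side of \eqref{R2} for $(x,-x,1)$ is at most
$\frac14+\frac14+\frac15+\frac15<1$. So (B) holds, and
Theorem~\ref{thm:main} is proved.\qed

\subsection{Simon's conjecture}

If all orders are equal, the components $\beta_a=U_a(S)\alpha$ show that
\eqref{eq:simon} and \eqref{eq:lukic} coincide. For common order $3$, the group
argument above shows that (A) implies (B). Theorem~\ref{thm:main} thus gives
Corollary~\ref{cor:simon} for equal orders.

In general, the equivalence of \eqref{eq:entropy} and \eqref{eq:simon} implies
(v), and hence (i). So \eqref{eq:simon} and \eqref{eq:lukic} must coincide. If
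$m_a<M$, the sequence $\alpha_n=\bar a^n(n+2)^{-1/(2m_a+2)}$ satisfies
\eqref{eq:simon}. It violates \eqref{eq:lukic}, because
$\beta_a-\alpha\in\ell^2$ and $\alpha\notin\ell^{2m_a+2}$. All orders must
therefore be equal.\qed

\subsection{Sharp exponents for two critical points}

Let $K=2$, with orders $m_1\le m_2$. For non-antipodal points, the inequalities
reduce to $u_1+2u_2\ge1$. The conjecture therefore holds in $\ell^p$ exactly in
the following ranges:
\[
\begin{array}{c|c}
 (m_1,m_2)&\text{range of }p\\\hline
 (1,1),\ (1,2),\ (1,3),\ (2,2)&p\le\infty\\
 m_1=1,\ m_2\ge4&p\le8\\
 m_1\ge2,\ m_2\ge3&p\le6
\end{array}
\]
For antipodal points, they reduce to $u_1+2u_2+m_1\delta_2\ge1$. Outside cases
(B) and (C), this holds exactly for
\[
 p\le\max\Bigl\{\frac{2(3m_2-m_1)}{m_2-m_1},\
 \frac{2(m_1+1)(2m_2-m_1)}{m_1(m_2-m_1-1)}\Bigr\}.
\]
For example, the conjecture is true for $(1-\cos\theta)(1+\cos\theta)^5$. For
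$(1-\cos\theta)(1+\cos\theta)^6$, it is true in $\ell^{11}$, and both
implications fail in every larger $\ell^p$.

\section{Conclusion}

The validity of Lukic's conjecture is decided by interactions of three modes.
When these cost no more than the modes themselves, all longer interactions are
harmless and both implications hold. Otherwise, plain superpositions of three
modes disprove sufficiency, and three-gap sequences disprove necessity. The
counterexamples have complex coefficients. We have not determined the
corresponding list for real Verblunsky coefficients, which may be longer.

\end{document}
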